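\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Exotic semigroups on symmetric cones]{Exotic one-parameter semigroups on symmetric cones: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuzma, Omladi\v{c}, \v{S}ivic and Teichmann found, on each irreducible symmetric cone of rank at least 3, a generator of a semigroup of positive maps which is not the sum of a positive map and a generator of a group of automorphisms. We give a short proof of their theorem, for the same generator. One argument covers real, complex, quaternionic and octonionic matrices, and it needs no description of the Lie algebra of the cone.
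\end{abstract}


\maketitle

\section{Introduction}

The question treated here arises in mathematical finance. The linear drift of an affine process on a symmetric cone generates a one-parameter semigroup of linear maps which preserve the cone \cite{CFMT,CKMT}. The obvious way to obtain such a drift is to add a map preserving the cone to a generator of a group of automorphisms. Kuzma, Omladi\v{c}, \v{S}ivic and Teichmann \cite{KOST} discovered that there are others, and called them {\em exotic}. Our purpose is to simplify the proof of their result.

We first fix the terminology; the standard reference is \cite{FK}. Let $V$ be a simple Euclidean Jordan algebra and $C=\{x^2;x\in V\}$. The cones of this form are exactly the closed {\em irreducible symmetric cones}. By the classification in \cite[Chapter V]{FK} there are, up to isomorphism, the following possibilities.
\begin{enumerate}
\item
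In rank 1 the cone is a half-line, and in rank 2 it is a {\em Lorentz cone} $\{(\lambda,u)\in\mathbb{R}\times\mathbb{R}^k;\lambda\ge\|u\|\}$.
\item
In rank $n\ge 3$ the algebra is the space $H_n(\mathbb{D})$ of hermitian $n\times n$ matrices over a Hurwitz algebra $\mathbb{D}\in\{\mathbb{R},\mathbb{C},\mathbb{H},\mathbb{O}\}$, where $\mathbb{O}$ occurs only for $n=3$. We write $C=H_n(\mathbb{D})^+$. The Jordan product and the scalar product are
$$X\circ Y=\frac12(XY+YX),\qquad \langle X,Y\rangle=\sum_{k,l=1}^n\mathrm{Re}(x_{kl}\overline{y_{kl}}).$$
\end{enumerate}

Denote by $\mathrm{End}(C)$ the set of {\em positive maps}, i.e.\ of linear maps $A\colon V\to V$ with $A(C)\subseteq C$. Let $\mathfrak{s}(C)$ be the set of linear maps $A$ such that $e^{tA}$ is positive for all $t\ge 0$; these are called {\em cross-positive}. Then $\mathfrak{g}(C)=\mathfrak{s}(C)\cap(-\mathfrak{s}(C))$ is the Lie algebra of the automorphism group of $C$. Since $C$ is self-dual, the criterion of \cite[Theorem 3]{SV} reads as follows.

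\begin{thm}[Schneider, Vidyasagar]\label{SV}
A linear map $A$ lies in $\mathfrak{s}(C)$ exactly when $\langle Ax,y\rangle\ge 0$ for all orthogonal $x,y\in C$.
\end{thm}

\begin{cor}\label{Lie}
If $A\in\mathfrak{g}(C)$, then $\langle Ax,y\rangle=0$ for all orthogonal $x,y\in C$.
\end{cor}

In particular $\mathrm{End}(C)+\mathfrak{g}(C)\subseteq\mathfrak{s}(C)$. The corresponding inclusion is an equality for polyhedral cones \cite{SV}, and it is strict for many cones with few automorphisms \cite{GKT}. For real positive semidefinite matrices equality was conjectured in \cite[Section 4]{D} and \cite[Section 2.1.2]{CFMT}, and the analogue for completely positive maps is a theorem of Lindblad \cite{L}. The case of rank 2 was settled in \cite[Theorem 4.2]{SW}.

\begin{thm}[Stern, Wolkowicz]\label{SW}
If $C$ is a Lorentz cone, then $\mathfrak{s}(C)=\mathrm{End}(C)+\mathfrak{g}(C)$.
\end{thm}

The main result of \cite{KOST} consists of the next two statements (Theorems 5 and 6 of the arXiv version, to which we refer throughout).

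\begin{thm}[Kuzma, Omladi\v{c}, \v{S}ivic, Teichmann]\label{main}
The cone of squares $C$ of a simple Euclidean Jordan algebra $V$ satisfies $\mathfrak{s}(C)=\mathrm{End}(C)+\mathfrak{g}(C)$ if and only if $\mathrm{rank}\,V\le 2$.
\end{thm}

The equality is trivial in rank 1, and in rank 2 we quote Theorem \ref{SW}, as is done in \cite{KOST}. What has to be proved is that it fails in higher rank, and this is shown by an explicit map. From now on indices are read modulo $n$.

\begin{thm}[Kuzma, Omladi\v{c}, \v{S}ivic, Teichmann]\label{example}
Let $C=H_n(\mathbb{D})^+$, where $n\ge 3$ and $\mathbb{D}\in\{\mathbb{R},\mathbb{C},\mathbb{H}\}$, or $n=3$ and $\mathbb{D}=\mathbb{O}$. Put $p=\frac12(n-2)(n^2-n-1)$ and $q=(n-1)(n^2-n-1)$. For $X\in H_n(\mathbb{D})$ let $B(X)$ be the hermitian matrix with entries
\begin{align*}
B(X)_{11}&=x_{22}-x_{11}, & B(X)_{1l}&=-px_{1l},\\
B(X)_{ll}&=(n-1)^2(x_{l+1,l+1}-x_{ll}), & B(X)_{kl}&=-qx_{kl},
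\end{align*}
where $k,l\in\{2,\ldots,n\}$ and $k\ne l$. Then $B\in\mathfrak{s}(C)$ and $B\notin\mathrm{End}(C)+\mathfrak{g}(C)$.
\end{thm}

The only earlier proof known to us is the original one; the later study of cross-positive maps by Klep, \v{S}ivic and Zalar \cite{KSZ} quotes the result from there. In \cite{KOST} cross-positivity is checked on primitive idempotents, by means of principal minors and an inequality of Ha, with a separate computation for octonions. A decomposition is excluded by describing all elements of $\mathfrak{g}(C)$, which involves the derivations of $\mathbb{O}$ and the Lie algebra $\mathfrak{f}_4$, and then solving for the summand in $\mathfrak{g}(C)$ entry by entry.

Two observations make this unnecessary. First, up to an element of $\mathfrak{g}(C)$ the map $B$ involves only diagonal entries, and all we need from orthogonality is one triangle inequality between these entries. Cross-positivity then follows from classical inequalities between means. Second, if a decomposition is tested on real matrices and averaged over sign changes, its only unknown part is a quadratic form in $n$ real variables, which is easily ruled out.

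Several ingredients are borrowed. Besides the map $B$, the paper \cite{KOST} contains formula (\ref{formula}) below for matrices of rank one over $\mathbb{R}$, $\mathbb{C}$ and $\mathbb{H}$. It also uses first order conditions at the zeros of a positive map, and our test vectors $w$ and $w_l$ occur in its computations. Estimating a cyclic sum by its geometric mean is familiar from the forms of Choi and Lam \cite{CL}, and averaging over sign changes is a standard tool for Choi-type maps, see e.g.\ \cite{SN}. Lemma \ref{Kober} is due to Kober \cite{K}.

Section 2 contains the reduction to diagonal entries. The two assertions of Theorem \ref{example} are proved in Sections 3 and 4, respectively.

\section{Hermitian matrices over Hurwitz algebras}

In the rest of the paper $C$ and $B$ are as in Theorem \ref{example}, and
$$m=n-1\ge 2.$$
Apart from self-duality we need one textbook fact about $C$: for each $W\in H_n(\mathbb{D})$ the multiplication $X\mapsto W\circ X$ lies in $\mathfrak{g}(C)$, see \cite[Propositions II.3.4 and III.2.2]{FK}. By Corollary \ref{Lie},
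\begin{equation}\label{mult}
\langle W\circ X,Y\rangle=0\quad\text{for all orthogonal }X,Y\in C.
\end{equation}
We use this only for real diagonal $W$. In that case $W\circ X$ has the entries $\frac12(w_{kk}+w_{ll})x_{kl}$.

\begin{lemma}\label{triangle}
Matrices in $C$ have nonnegative diagonal entries. If $X,Y\in C$ are orthogonal, then the numbers $z_l=\sqrt{x_{ll}y_{ll}}$ satisfy
$$z_1\le z_2+\cdots+z_n.$$
\end{lemma}
\begin{proof}
Let $X\in C$, $l\ge 2$ and $t\in\mathbb{R}$, and write $x_{1l}=|x_{1l}|\omega$ with $|\omega|=1$. Let $Z$ be the matrix which has the block $\left[\begin{smallmatrix}t^2&t\omega\\ t\overline{\omega}&1\end{smallmatrix}\right]$ in the rows and columns $1,l$, and zeros elsewhere. Then $Z^2=(t^2+1)Z$, so $Z\in C$ and
$$0\le\langle X,Z\rangle=x_{11}t^2+2|x_{1l}|t+x_{ll}.$$
As $t$ is arbitrary, $x_{11},x_{ll}\ge 0$ and $|x_{1l}|^2\le x_{11}x_{ll}$. The same holds for $Y$, hence $|x_{1l}||y_{1l}|\le z_1z_l$. Now (\ref{mult}) with $W=\mathrm{diag}(1,0,\ldots,0)$ gives
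$$z_1^2=x_{11}y_{11}=-\sum_{l=2}^n\mathrm{Re}(x_{1l}\overline{y_{1l}})\le z_1(z_2+\cdots+z_n),$$
and the claim follows.
\end{proof}

For $u,v,z\in\mathbb{R}^n$ define
$$S(u,v)=u_2^2v_1^2+m^2\sum_{l=2}^nu_{l+1}^2v_l^2,\qquad \delta(z)=z_1^2-(m-1)\sum_{l=2}^nz_l^2.$$

\begin{lemma}\label{diagonal}
Let $X,Y\in C$ be orthogonal, and let $u,v,z\in\mathbb{R}^n$ satisfy $u_l^2=x_{ll}$, $v_l^2=y_{ll}$ and $z_l=u_lv_l$ for all $l$. Then
\begin{equation}\label{formula}
\langle B(X),Y\rangle=S(u,v)-nm\,\delta(z).
\end{equation}
\end{lemma}
\begin{proof}
Take $W=(nm-1)\,\mathrm{diag}(1,-m,\ldots,-m)$. Since $p=\frac12(m-1)(nm-1)$ and $q=m(nm-1)$, the matrix $B(X)-W\circ X$ is diagonal. Since $q-m^2=nm(m-1)$, its diagonal entries are
$$x_{22}-nm\,x_{11}\qquad\text{and}\qquad m^2x_{l+1,l+1}+nm(m-1)x_{ll}\quad(l=2,\ldots,n).$$
Take the scalar product with $Y$ and use (\ref{mult}).
\end{proof}

\section{Cross-positivity of $B$}

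We need Kober's inequality \cite{K}, and we include a proof.

\begin{lemma}\label{Kober}
All nonnegative numbers $b_1,\ldots,b_m$ satisfy
$$\Big(\sum_{l=1}^mb_l\Big)^2-(m-1)\sum_{l=1}^mb_l^2\le m(b_1\cdots b_m)^{2/m}.$$
\end{lemma}
\begin{proof}
For $m=2$ the two sides are equal, so let $m\ge 3$. By continuity we may assume that all $b_l$ lie in an interval $[\alpha,\beta]$ with $\alpha>0$. It is enough to consider a point which maximizes the left side $f$ among the points of $[\alpha,\beta]^m$ with a given product. Let $b_1$ be its largest and $b_2$ its smallest coordinate. When $b_1b_2$ and $b_3,\ldots,b_m$ are kept fixed, $f$ is a function of $s=b_1+b_2$, because $b_1^2+b_2^2=s^2-2b_1b_2$. At our point
$$\frac{df}{ds}=2\sum_{l=1}^mb_l-2(m-1)s=2\sum_{l=3}^m(b_l-s)<0.$$
If $b_1>b_2$, then moving $b_1$ and $b_2$ slightly towards each other, with their product fixed, would decrease $s$ and so increase $f$. Hence all $b_l$ are equal, and then so are the two sides.
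\end{proof}

\begin{prop}\label{cross}
The map $B$ lies in $\mathfrak{s}(C)$.
\end{prop}
\begin{proof}
Let $X,Y\in C$ be orthogonal, and put $u_l=\sqrt{x_{ll}}$, $v_l=\sqrt{y_{ll}}$, $z_l=u_lv_l$ and $\delta=\delta(z)$. By Theorem \ref{SV} and Lemma \ref{diagonal} we have to show that $S(u,v)\ge nm\delta$, so we may assume $\delta>0$.

By Lemma \ref{triangle} we have $z_1^2\le(z_2+\cdots+z_n)^2$. Together with the Cauchy--Schwarz inequality this gives $\sum_{l=2}^nz_l^2\ge z_1^2/m$, hence $\delta\le z_1^2/m$. Together with Lemma \ref{Kober} it gives $\delta\le m(z_2\cdots z_n)^{2/m}$. The product of the $n$ summands of $S(u,v)$ is therefore
$$m^{2m}z_1^2(z_2\cdots z_n)^2\ge m^{2m}\cdot m\delta\cdot\Big(\frac{\delta}{m}\Big)^m=(m\delta)^n.$$
So their geometric mean, and hence their arithmetic mean, is at least $m\delta$.
\end{proof}

\section{Indecomposability of $B$}

Let $e_1,\ldots,e_n$ be the standard basis of $\mathbb{R}^n$ and $e=e_1+\cdots+e_n$. For $u,v\in\mathbb{R}^n$ the real matrices $uu^T$ and $vv^T$ lie in $C$, whatever $\mathbb{D}$ is, and their scalar product is $(u^Tv)^2$.

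\begin{prop}\label{indecomposable}
The map $B$ does not lie in $\mathrm{End}(C)+\mathfrak{g}(C)$.
\end{prop}
\begin{proof}
Suppose that $B=P+A$ with $P\in\mathrm{End}(C)$ and $A\in\mathfrak{g}(C)$. Consider the real biquadratic form $F(u,v)=\langle P(uu^T),vv^T\rangle$ on $\mathbb{R}^n\times\mathbb{R}^n$, and write $z_l=u_lv_l$. By self-duality of $C$, Corollary \ref{Lie} and Lemma \ref{diagonal},
\begin{equation}\label{F}
F\ge 0\ \text{ everywhere},\qquad F(u,v)=S(u,v)-nm\,\delta(z)\ \text{ if }u^Tv=0.
\end{equation}
We show that no biquadratic form has these two properties.

{\bf Step 1: Averaging.} The $2^n$ substitutions $(u_l,v_l)\mapsto(\sigma_lu_l,\sigma_lv_l)$, $\sigma\in\{\pm1\}^n$, preserve $S$, $z$ and $u^Tv$. Thus (\ref{F}) still holds after we replace $F$ by its average over them. Now $F-S$ contains only invariant monomials. These are the products $z_kz_l$ and the monomials $u_k^2v_l^2$ with $k\ne l$. The coefficient of the latter is $(F-S)(e_k,e_l)$, which is zero by (\ref{F}). Hence there is a real symmetric matrix $Q$ such that
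\begin{equation}\label{FQ}
F(u,v)=S(u,v)+z^TQz\quad\text{for all }u,v\in\mathbb{R}^n.
\end{equation}
Comparing with (\ref{F}) at $u=e$, $v=z$ we obtain
\begin{equation}\label{Q}
z^TQz=-nm\,\delta(z)\quad\text{if }e^Tz=0.
\end{equation}

{\bf Step 2: $z^TQz\ge 0$ whenever some coordinate $z_l$ is zero.} For $\varepsilon>0$ put $u_{l+j}=\varepsilon^j$ for $j=1,\ldots,n$, and $v_k=z_k/u_k$ for all $k$. Then $u_{k+1}v_k=\varepsilon z_k$ for every $k$, both sides being zero for $k=l$. So $S(u,v)\to 0$ as $\varepsilon\to 0$, and the claim follows from (\ref{FQ}) and $F\ge 0$.

{\bf Step 3: The contradiction.} Consider the vectors
$$w=e-ne_1=(-m,1,\ldots,1)^T\qquad\text{and}\qquad w_l=e-me_1-e_l\quad(l=2,\ldots,n).$$
All of them are orthogonal to $e$, and
$$\delta(w)=m,\qquad\delta(w_l)=0,\qquad w_2+\cdots+w_n=(m-1)w.$$
The $l$-th coordinate of $w_l+te_1$ is zero, so $(w_l+te_1)^TQ(w_l+te_1)\ge 0$ for all real $t$ by Step 2. By (\ref{Q}) equality holds at $t=0$, and therefore $e_1^TQw_l=0$. Summing over $l$ and using $m\ge 2$ we get $e_1^TQw=0$. Moreover, (\ref{Q}) gives $w^TQw=-nm^2=-m^3-m^2$. Now (\ref{FQ}) yields
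$$F(e,w+te_1)=(t-m)^2+m^3+w^TQw+Q_{11}t^2=-2mt+(1+Q_{11})t^2.$$
This is negative for small $t>0$, contrary to (\ref{F}).
\end{proof}

Propositions \ref{cross} and \ref{indecomposable} prove Theorem \ref{example}, and with it Theorem \ref{main}.

\begin{rmk}
For Theorem \ref{main} alone even Kober's inequality can be avoided, because the example of rank 3 adapts to every rank. Let $E_1=e_1e_1^T$, $E_2=e_2e_2^T$ and $E_3=I-E_1-E_2$, write $x_k=\langle X,E_k\rangle$ and $y_k=\langle Y,E_k\rangle$, and define
$$B'(X)=(x_2-6x_1)E_1+(4x_3+6x_2)E_2+(4x_1+6x_3)E_3.$$
For $X,Y\in C$ the number $\langle B'(X),Y\rangle$ is the right side of (\ref{formula}) for $n=3$, with $u_k^2=x_k$ and $v_k^2=y_k$. If $X$ and $Y$ are orthogonal, Lemma \ref{triangle} and the Cauchy--Schwarz inequality give $\sqrt{x_1y_1}\le\sqrt{x_2y_2}+\sqrt{x_3y_3}$. So $B'\in\mathfrak{s}(C)$ by the proof of Proposition \ref{cross} with $m=2$, where Lemma \ref{Kober} is an identity. The proof of Proposition \ref{indecomposable}, applied to vectors in the span of $e_1,e_2,e_3$, shows that $B'\notin\mathrm{End}(C)+\mathfrak{g}(C)$.
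\end{rmk}

\end{document}
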